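\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\title[Determinantal Representations by Continuation]{Symmetric determinantal Representations of real rooted Polynomials by Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The characteristic polynomial of a symmetric matrix over $\R[X]$ has only real roots for each real value of $X$. Hanselka showed that every monic polynomial with this property arises in this way, with a sharp bound on the degree of the entries. Degree one gives the Helton-Vinnikov Theorem on ternary hyperbolic forms. Earlier proofs of these results rely on the Jacobian or the divisor class group of a curve. We prove the full theorem using only linear algebra and calculus.
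\end{abstract}

\maketitle

\section{Introduction}

In 1958 Lax \cite{Lax} conjectured the following statement. Lewis, Parrilo and Ramana \cite{LPR} recognized that it is equivalent to a theorem of Helton and Vinnikov \cite{HV}.

\begin{thm}[Helton-Vinnikov]\label{thm:HV}
Let $F\in\R[X,Y,Z]$ be a form of degree $d\geq1$, hyperbolic with respect to $e\in\R^3$. Then $F=\det(XA+YB+ZC)$ for real symmetric $d\times d$ matrices $A,B,C$ such that $e_1A+e_2B+e_3C$ is positive definite.
\end{thm}

\noindent
Here \emph{hyperbolic} means that $F(e)>0$ and that $F(Te-a)\in\R[T]$ splits over $\R$ for every $a\in\R^3$. The theorem implies that three-dimensional hyperbolicity cones are feasible sets of semidefinite programs; see \cite{Vinnikov} for this background.

\medskip
The proof in \cite{HV} uses theta functions. Hanselka \cite{Han14} found an algebraic proof of a more general theorem, which allows matrix entries of any degree, and in \cite{Han17} he removed its approximation step by passing to the normalization of the curve. Both versions build a unimodular trace form on a fractional ideal of a Dedekind domain. They depend on the divisibility of the class group of a complex affine curve and on the diagonalization of unimodular forms over $\R[X]$. There are more elementary proofs if one settles for Hermitian matrices \cite{PV,GKVW}, and that version has been regarded as considerably easier than the real symmetric one, see \cite[Section~1.2]{SS}.

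\begin{dfn}
A polynomial $f\in\R[X,T]$ is \emph{$T$-real rooted} if it is monic in $T$ and $f(x,T)$ splits over $\R$ for every $x\in\R$. A \emph{representation} of $f$ is a symmetric matrix $A$ over $\R[X]$ with $f=\det(TI-A)$.
\end{dfn}

The main theorem of \cite{Han14} says that a $T$-real rooted polynomial $T^d+\sum_{j<d}a_jT^j$ with $\deg a_j\leq k(d-j)$ has a representation with entries of degree at most $k$. We reprove it, for all $k$ and $d$, as Theorem~\ref{thm:main}. The plan is to start from one tridiagonal matrix and to move its characteristic polynomial towards the given one. Having a representation is a \textbf{closed} condition. It is also an \textbf{open} condition as long as the curve $f=0$ is smooth and the roots stay apart at infinity, and a generic path of polynomials with simple real roots stays in this situation.

This plan is not new. It is the method by which Hilbert treated nonnegative ternary quartics \cite{Hilbert}, and for $k=1$ it was sketched by Leykin and Plaumann \cite[Sections~1 and~2]{LP}, whose work is the closest to ours. They use Nuij's paths \cite{Nuij}, the closedness from \cite[Lemma~3.4]{PV} and the fact that nonreal singularities occur in codimension two. For the decisive openness, however, they quote a count of the complex symmetric representations of a smooth curve by theta characteristics. So their argument, too, rests on the theory of Jacobians.

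Our contribution is Proposition~\ref{prop:open}, which proves openness directly and for every $k$. We solve the linearized equation over $\R[X]$ by Cramer's rule, ignoring degrees, and then lower the degree of the solution by subtracting commutators. The first half uses the classical fact that the characteristic polynomial is a submersion at matrices with one-dimensional eigenspaces; compare \cite{Kostant} and, for complex polynomial matrices without symmetry, \cite{Beauville}. The proposition applies to an explicit starting matrix, so the appeal to Bertini's theorem in \cite{LP} is not needed either. The remaining steps are short adaptations of known arguments, and we prove all of them. No result about algebraic curves or about quadratic forms over rings is used.

\medskip
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:open} proves openness, and Section~\ref{sec:paths} provides the paths. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and from it Theorem~\ref{thm:HV}.

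\section{Notation and some Calculus}\label{sec:notation}

Fix $k,d\in\N=\{0,1,2,\dots\}$.
\begin{itemize}
\item The \emph{weight} of the monomial $X^iT^j$ is $i+kj$. The weight of a polynomial is the largest weight of its monomials.
\item $V$ is the space of polynomials in $\R[X,T]$ of weight at most $kd$ and of degree less than $d$ in $T$. We put $N:=\dim V$.
\item $P:=T^d+V$, an affine space with its Euclidean topology.
\item $H_{k,d}$ is the set of $T$-real rooted elements of $P$.
\item $S_{k,d}$ is the space of symmetric $d\times d$ matrices over $\R[X]$ with entries of degree at most $k$.
\item $\chi\colon S_{k,d}\to P$ is the map $A\mapsto\det(T-A)$, where $T$ stands for $TI$. Its values lie in $P$ because the entries of $T-A$ have weight at most $k$.
\item For matrices $A,B$ over $\R[X]$, the coefficients of $X^i$ are written $A_i,B_i$.
\end{itemize}

The following holds until the proof of Theorem~\ref{thm:main}, where the remaining cases are done by hand.

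\begin{ass}\label{ass}
$k\geq1$ and $d\geq3$.
\end{ass}

To treat $X=\infty$ like any other real point, we homogenize and restrict to the unit circle.

\begin{dfn}
For $f=\sum c_{ij}X^iT^j$ of weight at most $kd$ and $u=(u_1,u_2)\in\R^2$ with $u_1^2+u_2^2=1$, let
\[
f_u:=\sum c_{ij}\,u_1^i\,u_2^{k(d-j)-i}\,T^j\in\R[T].
\]
Let $U$ be the set of all $f\in P$ such that $f_u$ has $d$ distinct real roots for every $u$.
\end{dfn}

\begin{rem}\label{rem:circle}
For $u_2\neq0$ we have $f_u=u_2^{kd}f(u_1/u_2,T/u_2^k)$. Together with continuity in $u$, this gives the following.
\begin{enumerate}[(1)]
\item If $f\in U$ and $x\in\R$, then $f(x,T)$ has $d$ distinct real roots. So $U\subseteq H_{k,d}$.
\item If $f\in H_{k,d}$, then every $f_u$ is monic of degree $d$ and has only real roots.
\item $\chi(A)_{(1,0)}=\det(T-A_k)$ for $A\in S_{k,d}$.
\item $\bigl((1+X^2)^k\partial_T^2f\bigr)_u=\partial_T^2(f_u)$.
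\end{enumerate}
\end{rem}

We will use Jacobi's formula, which says that the differential of $\det$ at $M$ is $B\mapsto\tr(\adj(M)B)$, where $\adj$ is the adjugate. We also need two standard facts about $C^\infty$ maps.
\begin{enumerate}
\item[(C1)] If the differential of $\varphi\colon\R^n\to\R^N$ at $a$ is surjective, then $\varphi(a)$ is an interior point of $\im\varphi$. This follows from the inverse function theorem.
\item[(C2)] The image of a map from an open subset of $\R^{N-1}$ to $\R^N$ has measure zero. This holds because the map is locally Lipschitz.
\end{enumerate}

\section{Deformation of Representations}\label{sec:open}

This section contains the main step, a condition on $A$ under which all polynomials in $P$ near $\chi(A)$ have a representation as well.

\begin{dfn}
We call $A\in S_{k,d}$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $t-A(x)$ has rank at least $d-1$ for all $(x,t)\in\C^2$, and
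\item[(R2)] $A_k$ has $d$ distinct eigenvalues.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:open}
If $A$ is regular, then $\chi(A)$ is an interior point of $\im\chi$ in $P$.
\end{prop}

\begin{proof}
After conjugating by a constant real orthogonal matrix we have $A_k=\diag(\lambda_1,\dots,\lambda_d)$. The matrix $G:=\adj(T-A)$ is symmetric and commutes with $A$. The differential of $\chi$ at $A$ is $B\mapsto-\tr(GB)$. By (C1) it suffices to find, for given $v\in V$, a solution $B\in S_{k,d}$ of
\begin{equation}\label{eq:linear}
\tr(GB)=v.
\end{equation}

\medskip
(1) \emph{There is a symmetric solution over $\R[X]$ of some degree.} Write $\chi(A)=\sum_ja_jT^j$ and $G=\sum_{j=0}^{d-1}G^{(j)}T^{d-1-j}$. Comparing coefficients in $(T-A)G=\chi(A)I$ gives
\[
G^{(0)}=I,\qquad G^{(j)}=AG^{(j-1)}+a_{d-j}I\quad(1\leq j<d).
\]
So for every $x\in\C$ the matrix $G^{(j)}(x)$ is a monic polynomial of degree $j$ in $A(x)$. By (R1), $A(x)$ has just one Jordan block for each eigenvalue, so its minimal polynomial has degree $d$. Hence $G^{(0)}(x),\dots,G^{(d-1)}(x)$ are linearly independent over $\C$. This means that the $d\times d^2$ matrix of the $\R[X]$-linear map
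\[
\R[X]^{d\times d}\to\R[X]^d,\qquad B\mapsto\bigl(\tr(G^{(j)}B)\bigr)_{0\leq j<d}
\]
has rank $d$ at every $x\in\C$. Its $d\times d$ minors have no common complex zero and therefore generate the unit ideal of $\R[X]$. By Cramer's rule the image contains $\delta\,\R[X]^d$ for each such minor $\delta$. So the map is surjective and \eqref{eq:linear} has a solution $B\in\R[X]^{d\times d}$. As $G$ is symmetric, $\frac12(B+B^{\intercal})$ is also a solution.

\medskip
(2) \emph{A symmetric solution $B$ of degree $m>k$ can be replaced by one of smaller degree.} The entries of $G$ have weight at most $k(d-1)$, and the part of $G$ of this weight is $\adj(T-X^kA_k)$. Since $v$ has no terms of weight $k(d-1)+m>kd$, equation \eqref{eq:linear} implies
\[
X^m\tr\bigl(\adj(T-X^kA_k)\,B_m\bigr)=0.
\]
Setting $X=1$ and $T=\lambda_i$ gives $(B_m)_{ii}\prod_{j\neq i}(\lambda_i-\lambda_j)=0$. By (R2) the diagonal of $B_m$ vanishes. Therefore $B_m=A_kK-KA_k$, where $K$ is the real skew-symmetric matrix with
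\[
K_{ij}=\frac{(B_m)_{ij}}{\lambda_i-\lambda_j}\qquad(i\neq j).
\]
The commutator $AK-KA$ is symmetric, and $\tr(G(AK-KA))=\tr((GA-AG)K)=0$. Thus
\[
B-X^{m-k}(AK-KA)
\]
is a symmetric solution of degree less than $m$. Repeating this, we arrive at a solution in $S_{k,d}$.
\end{proof}

We have two sources of regular matrices: smooth curves and one explicit example. Let
\[
\Sigma:=\{\,f\in P\mid f,\ \partial_Xf,\ \partial_Tf\text{ have a common zero in }(\C\setminus\R)\times\C\,\}.
\]

\begin{lem}\label{lem:regular}\leavevmode
\begin{enumerate}[(1)]
\item Every $A\in S_{k,d}$ with $\chi(A)\in U\setminus\Sigma$ is regular.
\item There is a regular $A^\circ\in S_{k,d}$ with $\chi(A^\circ)\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f:=\chi(A)$. Condition (R2) holds by Remark~\ref{rem:circle}(3). Suppose that $t-A(x)$ has rank at most $d-2$. Then its adjugate is zero, so by Jacobi's formula $f$, $\partial_Xf$ and $\partial_Tf$ all vanish at $(x,t)$. For real $x$ this contradicts Remark~\ref{rem:circle}(1), and for nonreal $x$ it contradicts $f\notin\Sigma$.

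(2) Let $A^\circ:=X^k\diag(1,2,\dots,d)+J$, where $J_{ij}=1$ if $|i-j|=1$ and $J_{ij}=0$ otherwise. Clearly (R2) holds. Deleting the first row and the last column of $t-A^\circ(x)$ leaves a triangular matrix with diagonal entries $-1$, which proves (R1). For real $x$ the matrix $A^\circ(x)$ is real symmetric with one-dimensional eigenspaces, so it has $d$ distinct real eigenvalues. Together with (R2) this shows $\chi(A^\circ)\in U$.
\end{proof}

\section{Paths of real rooted polynomials}\label{sec:paths}

We now show that $U$ is connected and that $\Sigma$ is too small to block a path. The first lemma is due to Nuij \cite{Nuij}, and the second adapts his deformation to arbitrary $k$. For the density statement compare also \cite[Section~4]{Han14}.

\begin{lem}\label{lem:rolle}
Let $p\in\R[T]$ be monic of degree $d$ with only real roots, each of multiplicity at most $m$, and let $c\in\R\setminus\{0\}$. Then $p+cp'$ has only real roots, each of multiplicity at most $\max(m-1,1)$.
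\end{lem}

\begin{proof}
Suppose $p$ has $n$ distinct roots. The function $e^{t/c}p(t)$ vanishes at them and tends to zero at one end of the real line. Its derivative is $c^{-1}e^{t/c}(p+cp')(t)$, so by Rolle's theorem $p+cp'$ has $n$ distinct real roots that are not roots of $p$. Moreover, a root of $p$ of multiplicity $\mu$ has multiplicity $\mu-1$ in $p+cp'$. This accounts for all $n+(d-n)$ roots.
\end{proof}

\begin{lem}\label{lem:paths}
The set $U$ is open in $P$ and dense in $H_{k,d}$. Any two of its points are joined by a piecewise polynomial path in $U$.
\end{lem}

\begin{proof}
Having $d$ distinct real roots is an open condition on monic real polynomials of degree $d$. Since $f_u$ is continuous in $(f,u)$ and the circle is compact, $U$ is open.

For $f=T^d+\sum_{j<d}a_jT^j\in H_{k,d}$ and $s\in[0,1]$ let
\[
\gamma_f(s):=\bigl(1-s^2(1+X^2)^k\partial_T^2\bigr)^d\Bigl(T^d+\sum_{j<d}(1-s)^{d-j}a_jT^j\Bigr).
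\]
This lies in $P$, because $(1+X^2)^k\partial_T^2$ lowers the degree in $T$ and does not raise the weight. Fix $u$ and let $r_1,\dots,r_d$ be the roots of $f_u$. They are real by Remark~\ref{rem:circle}(2), and part (4) of that remark gives
\[
\gamma_f(s)_u=(1+s\partial_T)^d(1-s\partial_T)^d\prod_{i=1}^d\bigl(T-(1-s)r_i\bigr).
\]
So $\gamma_f(s)\in U$ for all $s\in(0,1]$ by Lemma~\ref{lem:rolle}. Density follows from $\gamma_f(0)=f$. The end point $\gamma_f(1)$ does not depend on $f$, so $f,g\in U$ are joined by $\gamma_f$ followed by the reverse of $\gamma_g$.
\end{proof}

A singular point with nonreal first coordinate imposes six real linear conditions on $f$, while the point itself has four real parameters. The next lemma makes this count precise.

\begin{lem}\label{lem:sigma}
$\Sigma$ is the image of a $C^\infty$ map defined on an open subset of $\R^{N-2}$.
\end{lem}

\begin{proof}
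For $z=(x,t)\in\Omega:=(\C\setminus\R)\times\C$ consider the $\R$-linear map
\[
E_z\colon\R[X,T]\to\C^3,\qquad g\mapsto\bigl(g(z),\partial_Xg(z),\partial_Tg(z)\bigr).
\]
The real span $W$ of $1,X,X^2,X^3,T,XT$ lies in $V$ by Assumption~\ref{ass}. Suppose $a(X)+b(X)T\in W$ is in the kernel of $E_z$. Then $b$ vanishes at $x$ and $\overline x$ and has degree at most one, so $b=0$. Now $a$ has double roots at $x$ and $\overline x$ and degree at most three, so $a=0$. As $\dim W=6$, the restriction $E_z|_W\colon W\to\C^3$ is bijective. Its inverse is a $C^\infty$ function of $z$ by Cramer's rule.

Write $V=W\oplus W'$. For given $z\in\Omega$ and $w'\in W'$ there is exactly one $w\in W$ with $E_z(T^d+w'+w)=0$. Hence $\Sigma$ is the image of
\[
\Omega\times W'\to P,\qquad(z,w')\mapsto T^d+w'-(E_z|_W)^{-1}E_z(T^d+w'),
\]
whose domain has real dimension $4+(N-6)$.
\end{proof}

\section{Continuation}\label{sec:main}

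The last ingredient is that representations survive limits. This is known, see \cite[Lemma~3.4]{PV} and \cite[Section~5]{Han14}, and it follows from a single identity.

\begin{lem}\label{lem:closed}
$\im\chi$ is closed in $P$.
\end{lem}

\begin{proof}
If $A\in S_{k,d}$ has entries $\alpha_{ij}$ and $\chi(A)=\sum_ja_jT^j$, then
\begin{equation}\label{eq:trace}
\sum_{i,j}\alpha_{ij}^2=\tr(A^2)=a_{d-1}^2-2a_{d-2}.
\end{equation}
Integrate over $[0,1]$. The left side becomes the square of a norm on $S_{k,d}$, and the right side becomes a continuous function of $\chi(A)$. So a sequence in $S_{k,d}$ whose characteristic polynomials converge to $f$ is bounded, and any of its accumulation points represents $f$.
\end{proof}

\begin{thm}[Hanselka]\label{thm:main}
For all $k,d\in\N$ we have $H_{k,d}=\chi(S_{k,d})$. In particular, every $T$-real rooted polynomial is the characteristic polynomial of a symmetric matrix over $\R[X]$.
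\end{thm}

\begin{proof}
The second claim follows from the first by taking $k$ large. The inclusion $\im\chi\subseteq H_{k,d}$ holds by the spectral theorem. We prove the other one.

If $k=0$ or $d\leq1$, a diagonal matrix will do. If $d=2$, write $f\in H_{k,2}$ as $(T-a)^2-q$ with $a,q\in\R[X]$. Then $\deg a\leq k$, $\deg q\leq2k$ and $q\geq0$ on $\R$. Factoring $q$ over $\C$ gives $q=(b+ic)(b-ic)$ with $b,c\in\R[X]$ of degree at most $k$, and $\left(\begin{smallmatrix}a+b&c\\c&a-b\end{smallmatrix}\right)$ represents $f$.

\medskip
Now let Assumption~\ref{ass} hold. By Lemmas~\ref{lem:paths} and~\ref{lem:closed} it suffices to show that every $f\in U$ lies in $\im\chi$. Take $A^\circ$ from Lemma~\ref{lem:regular}(2) and a piecewise polynomial path $\gamma\colon[0,1]\to U$ from $\chi(A^\circ)$ to $f$.

For $v\in V$, the translated path $\gamma+v$ meets $\Sigma$ only if $v$ belongs to
\[
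\{\,g-\gamma(s)\mid g\in\Sigma,\ s\in[0,1]\,\}.
\]
By Lemma~\ref{lem:sigma} this set is covered by finitely many $C^\infty$ images of open subsets of $\R^{N-2}\times\R$, one for each piece of $\gamma$. It has measure zero in $V$ by (C2). So there are arbitrarily small $v$ for which $\gamma+v$ avoids $\Sigma$. If such a $v$ is small enough, then $\gamma+v$ runs in $U$, because $U$ is open and $[0,1]$ is compact, and it starts in $\im\chi$, by Proposition~\ref{prop:open} applied to $A^\circ$. Consider
\[
\{\,s\in[0,1]\mid\gamma(s)+v\in\im\chi\,\}.
\]
This set contains $0$. It is closed by Lemma~\ref{lem:closed}, and it is open in $[0,1]$ by Lemma~\ref{lem:regular}(1) and Proposition~\ref{prop:open}. Hence it contains $1$, that is, $f+v\in\im\chi$. Letting $v$ tend to zero and using Lemma~\ref{lem:closed} again, we get $f\in\im\chi$.
\end{proof}

The case $k=1$ is the Lax conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:HV}]
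Choose coordinates with $e=(0,0,1)$. Then $F(X,1,T)/F(e)$ lies in $H_{1,d}$. By Theorem~\ref{thm:main} it equals $\det(T-XA_1-A_0)$ for real symmetric matrices $A_0,A_1$. With $c:=F(e)^{1/d}>0$, homogenizing gives
\[
F=\det\bigl(c\,(ZI-XA_1-YA_0)\bigr),
\]
and the value of this pencil at $e$ is $cI$.
\end{proof}

Two further assertions of \cite{Han14} follow at once. First, \emph{every} representation of $f\in H_{k,d}$ lies in $S_{k,d}$. This is trivial for $d\leq1$. For $d\geq2$, identity \eqref{eq:trace} holds whatever the degree of $A$, its right side has degree at most $2k$, and leading terms of real squares cannot cancel. Second, Theorem~\ref{thm:main} holds over every real closed field. For fixed $k$ and $d$ it is a first-order sentence about ordered fields, and by Tarski's transfer principle \cite[Chapter~5]{BCR} such a sentence holds in all real closed fields if it holds in $\R$. Unlike the constructions in \cite{HV,Han14,Han17}, our argument does not describe the representations in terms of the curve.

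\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990), 211--235.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{GKVW}
A.~Grinshpan, D.~S.~Kaliuzhnyi-Verbovetskyi, V.~Vinnikov and H.~J.~Woerdeman, \emph{Stable and real-zero polynomials in two variables}, Multidimens. Syst. Signal Process. 27 (2016), 1--26.

\bibitem{Han14}
C.~Hanselka, \emph{Definite determinantal representations of ternary hyperbolic forms}, arXiv:1411.1661 (2014).

\bibitem{Han17}
C.~Hanselka, \emph{Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, J. Algebra 487 (2017), 340--356; arXiv:1610.06634.

\bibitem{HV}
J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

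\bibitem{Hilbert}
D.~Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{Kostant}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{Lax}
P.~D.~Lax, \emph{Differential equations, difference equations and matrix theory}, Comm. Pure Appl. Math. 11 (1958), 175--194.

\bibitem{LPR}
A.~S.~Lewis, P.~A.~Parrilo and M.~V.~Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.

\bibitem{LP}
A.~Leykin and D.~Plaumann, \emph{Determinantal representations of hyperbolic curves via polynomial homotopy continuation}, Math. Comp. 86 (2017), 2877--2888; arXiv:1212.3506.

\bibitem{Nuij}
W.~Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23 (1968), 69--72.

\bibitem{PV}
D.~Plaumann and C.~Vinzant, \emph{Determinantal representations of hyperbolic plane curves: an elementary approach}, J. Symbolic Comput. 57 (2013), 48--60.

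\bibitem{SS}
D.~Sawall and M.~Schweighofer, \emph{Spectrahedral relaxations and tightenings of rigidly convex sets}, arXiv:2610.37850 (2026).

\bibitem{Vinnikov}
V.~Vinnikov, \emph{LMI representations of convex semialgebraic sets and determinantal representations of algebraic hypersurfaces: past, present, and future}, Oper. Theory Adv. Appl. 222 (2012), 325--349.

\end{thebibliography}

\end{document}
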